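# Necessary and sufficient conditions for off-diagonal extrapolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokilashvili and Samko extrapolated off-diagonal weighted inequalities to weighted variable Lebesgue spaces, assuming a bound for the maximal operator. Later extensions of their theorem keep this assumption. We show that it is not necessary. On doubling spaces we characterize all pairs of Banach function spaces to which $A_{p_0,q_0}$ inequalities extrapolate when $1<p_0<q_0<\infty$. For variable exponents with $p_+<q_-$ we obtain a necessary and sufficient test on single balls, also under the $A_1$ hypothesis of Kokilashvili and Samko. Without doubling, we remove one of the two maximal bounds previously required when $1<p_0<p_-$. We also extend Lerner's duality theorem to all Muckenhoupt bases.

## 1. Introduction

Except in Theorem D, $(\Omega,d,\mu)$ is a metric space with a doubling Borel regular measure, and $M$ is the uncentred maximal operator. Functions are measurable and nonnegative, and weights are positive and finite a.e. We write
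$$\langle g\rangle_{r,B}=\Big(\frac1{\mu(B)}\int_B g^r\Big)^{1/r},\qquad \langle g\rangle_B=\langle g\rangle_{1,B},\qquad \|g\|_{L^{p(\cdot)}_\rho}=\|g\rho\|_{p(\cdot)} .$$
The essential infimum and supremum of $p(\cdot)$ are $p_-$ and $p_+$. Banach function spaces have the ideal, saturation and Fatou properties. The associate space of $X$ is $X'$, so $X''=X$. Norms may be infinite, and we do not restrict inequalities to pairs with finite left side.

For $1\le p_0\le q_0<\infty$ put
$$\gamma=\frac1{p_0}-\frac1{q_0},\qquad \sigma=\frac1{1-\gamma},\qquad [w]=\sup_B\,\langle w\rangle_{q_0,B}\langle w^{-1}\rangle_{p_0',B}.$$
A family $\mathcal F$ of pairs satisfies $H(p_0,q_0)$ if, for some nondecreasing finite function $\phi$,
$$\|fw\|_{q_0}\le\phi([w])\,\|gw\|_{p_0}\qquad\text{whenever }(f,g)\in\mathcal F,\ [w]<\infty .$$
We call $(X,Y)$ a **target** for $(p_0,q_0)$ if every such family satisfies $\|f\|_Y\le C_{\mathcal F}\|g\|_X$. The standard setting is
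$$X=L^{p(\cdot)}_\rho,\quad Y=L^{q(\cdot)}_\rho,\quad \frac1{p(\cdot)}-\frac1{q(\cdot)}=\gamma,\quad p_->1,\quad q_+<\infty. \tag{S}$$

### Previous results

The main theorem of Kokilashvili and Samko [KS, Theorem 3.2] extends the unweighted theorem of [CFMP], and its hypothesis involves $A_1$ weights. After raising $f,g,\rho$ to a power, it says that (S) is a target for $(1,\sigma)$ provided that
$$M\text{ is bounded on }L^{p'(\cdot)/\sigma}_{\rho^{-\sigma}}. \tag{KS}$$
It is stated for the centred operator and needs no doubling.

For $p_0>1$, Cruz-Uribe and Wang [CW, Theorem 2.11] proved on $\mathbb R^n$ that (S) is a target if $M$ is bounded on the space in (KS) and on its associate. Nieraeth [N1] extended this to general function spaces and bases, again with two maximal bounds; see also [CMM]. Lerner [L] proved on $\mathbb R^n$ that boundedness of $M$ on an $s$-concave space implies boundedness on its associate, as conjectured in [N2]. So on $\mathbb R^n$ condition (KS) alone suffices. Gonçalves, Oikari and Roberts [GOR] characterized when it holds there.

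Thus (KS) is the best sufficient condition provided by these results.

### New results

Let $\mathcal D$ be the union of finitely many adjacent dyadic systems (Section 2). For $\gamma>0$ define
$$\Lambda_{s,r}(g,h)=\sum_{Q\in\mathcal D}\mu(Q)^{1+\gamma}\langle g\rangle_{s,Q}\langle h\rangle_{r,Q}.$$
On $\mathbb R^n$, $\Lambda_{1,1}$ is the dyadic model of the Riesz potential of order $n\gamma$. By Lemma 4.1, $\Lambda_{s,r}$ is comparable to a supremum of sparse forms.

**Theorem A.** *Let $1\le p_0<q_0<\infty$ and let $\mathcal F$ satisfy $H(p_0,q_0)$. Then for every $r>1$,*
$$\int fh\le C_r\,\Lambda_{r,r}(g,h)\qquad\text{for all }(f,g)\in\mathcal F\text{ and all }h. \tag{1.1}$$
*If $p_0=1$, then $\Lambda_{r,r}$ can be replaced by $\Lambda_{1,r}$. If $p_0>1$, then conversely (1.1) for all $r>1$ implies $H(p_0,q_0)$.*

That weighted inequalities imply sparse form bounds away from the endpoints is noted in [LL]. For $\gamma=0$ a single test weight suffices. I know of no earlier version for $\gamma>0$, where the proof below uses many test weights attached to a stopping-time partition.

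**Theorem B.** *Let $1<p_0<q_0<\infty$, and let $X,Y$ be arbitrary Banach function spaces. Then $(X,Y)$ is a target for $(p_0,q_0)$ if and only if $\Lambda_{r,r}$ is bounded on $X\times Y'$ for some $r>1$.*

Now let $X=L^{p(\cdot)}_v$ and $Y=L^{q(\cdot)}_u$. The weights are arbitrary, and the exponents are measurable and bounded away from $1$ and $\infty$. For $1\le s<p_-$ and $1\le r<(q_+)'$ put
$$\mathsf T_{s,r}=\sup_B\ \mu(B)^{1+\gamma-\frac1s-\frac1r}\,\|v^{-s}1_B\|_{(p(\cdot)/s)'}^{1/s}\,\|u^r1_B\|_{(q'(\cdot)/r)'}^{1/r}.$$

**Theorem C.** *Let $\gamma>0$.*

*(a) If $p_0>1$ and $p_+\le q_-$, then $(L^{p(\cdot)}_v,L^{q(\cdot)}_u)$ is a target for $(p_0,q_0)$ if and only if $\mathsf T_{r,r}<\infty$ for some $r>1$.*

*(b) In the setting (S), with $p_+<q_-$, the pair $(X,Y)$ is a target for $(1,\sigma)$ if and only if $\mathsf T_{1,r}<\infty$ for some $r>1$.*

*(c) In the setting (S), condition (KS) implies that $\Lambda_{r,r}$ is bounded on $X\times Y'$ for some $r>1$. This in turn makes $(X,Y)$ a target for every $(p_0,q_0)$ with gap $\gamma$, including $(1,\sigma)$. The first implication cannot be reversed, even for $\Omega=\mathbb R$, $\rho=1$ and Lipschitz $p(\cdot)$.*

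Part (b) is the exact form of the theorem of [KS] when $p_+<q_-$. In part (a) the gap between the exponents need not be $\gamma$. For constant exponents, its condition is the power bump condition of Sawyer and Wheeden [SW]. For example, on $\mathbb R^n$ the hypothesis $H(p_0,q_0)$ implies $\||x|^{-n\gamma}f\|_p\lesssim\|g\|_p$ for $1<p<1/\gamma$.

For the last theorem, $(\Omega,\mu)$ is any $\sigma$-finite measure space. Let $\mathcal Mh=\sup_iT_ih$, where the $T_i$ are countably many integral operators with nonnegative kernels. One example is the centred operator of [KS] on a separable space. Another is the maximal operator of a *basis*, meaning a countable cover by sets of finite positive measure. A basis is a *Muckenhoupt basis* if its maximal operator is bounded on $L^t(\omega)$ for every $1<t<\infty$ and every $A_t$ weight $\omega$ of that basis.

**Theorem D.** *(a) Assume (S) with $\gamma\ge0$, assume (KS) for $\mathcal M$, and let $1<p_0<p_-$. Let $\{w\}$ be the norm of $\mathcal M$ on $L^{p_0'/\sigma}_{w^{-\sigma}}$. If $\|fw\|_{q_0}\le\phi(\{w\})\|gw\|_{p_0}$ whenever $\{w\}<\infty$, then $\|f\|_Y\lesssim\|g\|_X$. In particular, for every basis, (KS) alone makes (S) a target for $(p_0,q_0)$.*

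*(b) Let $1<s<\infty$. If the maximal operator of a Muckenhoupt basis is bounded on an $s$-concave Banach function space $E$, then it is bounded on $E'$. For balls in a doubling space, with concavity constant one and $N=\|M\|_{E\to E}$,*
$$\|M\|_{E'\to E'}\le C\,N^s\log(eN).$$
*Here $C$ depends only on $s$ and the doubling constant, and the power $s$ is optimal.*

The statement in (a) with $p_0=1$ is the theorem of [KS]. Part (b) extends [L] by a different proof, which uses no dyadic structure.

One case is not characterized here. For $p_0=1$ and $\gamma>0$, outside the range of Theorem C(b), we obtain only the sufficient condition that some $\Lambda_{1,r}$ with $r>1$ be bounded. By Theorem C(c), this is still strictly weaker than (KS).

## 2. Preliminaries

**Cubes.** By [HK] there are $\eta\in(0,\frac12]$, constants $c_1,C_1>0$, and finitely many systems $\mathcal D^j=\bigcup_{k\in\mathbb Z}\mathcal D^j_k$ with these properties:

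- The $\mathcal D^j_k$ are countable Borel partitions of $\Omega$ that refine as $k$ increases.
- Each $Q\in\mathcal D^j_k$ satisfies $B(z,c_1\eta^k)\subset Q\subset B(z,C_1\eta^k)$ for some $z$.
- Every ball lies in a cube of $\mathcal D=\bigcup_j\mathcal D^j$ of comparable measure.

We regard cubes as sets, so a cube that occurs in several generations is counted once. Within one system, a cube $Q\ne\Omega$ has a first generation $k(Q)$ and a parent $\widehat Q\supsetneq Q$ in generation $k(Q)-1$. Doubling gives $\mu(Q)\ge c\mu(\widehat Q)$. Since $Q$ has a sibling,
$$c\,\mu(\widehat Q)\le\mu(Q)\le\theta\,\mu(\widehat Q),\qquad\theta=1-c<1. \tag{2.1}$$

Put $Q^*=B(z,2C_1\eta^{k(Q)})$, where $z$ is the centre in generation $k(Q)$. Put $\Omega^*=\Omega$ if $\Omega$ is a cube. Then $\mu(Q^*)\lesssim\mu(Q)$, and $P\subset R$ implies $P^*\subset R^*$. For each $P$, the balls $R^*$ with $R\supseteq P$ exhaust $\Omega$. If a ball $B$ meets both $Q$ and $\Omega\setminus Q^*$, then $Q\subset5B$, and hence
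$$\mu(B)\gtrsim\mu(Q). \tag{2.2}$$

**Weights.** We use three standard facts on doubling spaces.

- **(W1)** For $1<t<\infty$, $\|M\|_{L^t(\omega)}\le C_t[\omega]_{A_t}^{1/(t-1)}$, with $C_t$ locally bounded in $t$ [HPR].
- **(W2)** If $[\omega]_{A_t}\le K$, then $\langle\omega\rangle_{r,B}\le C\langle\omega\rangle_{2B}$, where $r>1$ and $C$ depend only on $K$, $t$ and $\Omega$ [HPR]. For $t=1$ this gives $\langle\omega\rangle_{r,Q}\lesssim\operatorname{ess\,inf}_Q\omega$ on balls and cubes.
- **(W3)** If $0<\varepsilon<1$ and $\mu(F)>0$, then $[(M1_F)^{1-\varepsilon}]_{A_1}\le K_\varepsilon$. This is the theorem of [CR], whose proof uses only doubling and the weak $(1,1)$ bound.

**Variable exponents.** We use Hölder's inequality and the duality $(L^{p(\cdot)}_v)'=L^{p'(\cdot)}_{1/v}$, which holds with equivalent norms. If $\|g\|_{p(\cdot)}\le1$, then $\|g\|_{p(\cdot)}^{p_+}\le\int g^{p(\cdot)}\le1$. Hence, for disjoint sets $E_i$,
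$$\sum_i\|g1_{E_i}\|_{p(\cdot)}^{p_+}\le\|g\|_{p(\cdot)}^{p_+}. \tag{2.3}$$
By duality, $\mathsf T_{s,r}$ is comparable to the best constant in
$$\mu(B)^{1+\gamma}\langle g\rangle_{s,B}\langle h\rangle_{r,B}\le C\|g\|_X\|h\|_{Y'}. \tag{2.4}$$
Balls and cubes are interchangeable in (2.4).

**Linearizations.** A linearization of $\mathcal M=\sup_iT_i$ is an operator $L=\sum_i1_{A_i}T_i$ with disjoint measurable sets $A_i$. It satisfies $Lh\le\mathcal Mh$, and $L^*$ denotes its transpose. A doubling space is separable, so $M$ is a supremum of countably many averaging operators. For bounded $h$ there is a linearization with $Lh\ge\frac12Mh$: at each point, take the first index that works.

## 3. Domination

**Proposition 3.1.** *Let $1\le p<q<\infty$ and $1/p-1/q=\gamma$. Suppose that*
$$\|fw\|_q\le\phi([w^q]_{A_1})\|gw\|_p\qquad\text{whenever }w^q\in A_1. \tag{3.1}$$
*Then $\int fh\le C\Lambda_{p,r}(g,h)$ for every $r>1$, with $C$ independent of $f,g,h$.*

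*Proof.* Choose $\varepsilon>0$ so that $\beta:=1-\varepsilon-\varepsilon/\gamma>1/r$. Until the last paragraph all cubes belong to $\mathcal D^1$. Put $a_R=\mu(R)^{1+\gamma}\langle g\rangle_{p,R^*}$.

*Step 1: one test weight.* We claim that for measurable $F\subset P$,
$$\int_Ff\lesssim a_P+\sum_{R\supsetneq P}a_R\Big(\frac{\mu(F)}{\mu(R)}\Big)^{1-\varepsilon}. \tag{3.2}$$
Assume $\mu(F)>0$ and take $w=(M1_F)^{(1-\varepsilon)/q}$. Then $w\le1$, and $w=1$ a.e. on $F$.

For $x\notin P^*$, let $R$ be the smallest ancestor of $P$ with $x\in R^*$. Apply (2.2) and (2.1) to the child of $R$ that contains $P$. This gives $M1_F(x)\lesssim\mu(F)/\mu(R)$. Therefore
$$w\lesssim1_{P^*}+\sum_{R\supsetneq P}\Big(\frac{\mu(F)}{\mu(R)}\Big)^{(1-\varepsilon)/q}1_{R^*}.$$
By Hölder's inequality, (3.1) and (W3), we have $\int_Ff\lesssim\mu(F)^{1/q'}\|gw\|_p$. Insert the bound for $w$ and use $1/q'+1/p=1+\gamma$. We obtain (3.2), even with the larger exponent $1-\varepsilon/q$.

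*Step 2: a partition.* Let $0<\mu(E)<\infty$, and put
$$\delta_R=\frac{\mu(E\cap R)}{\mu(R)},\qquad\tau_R=\delta_R^{1/\gamma}\mu(R).$$
Call $P$ *small* if $\mu(P)\le2\tau_R$ for some $R\supseteq P$, and call such an $R$ a *witness* for $P$. Since $\gamma<1$, we have $\tau_R\le\mu(E)$. So by (2.1) every small cube lies in a maximal one. Let $\mathcal P$ be the disjoint family of maximal small cubes.

This family covers $E$ up to a null set. Indeed, for a.e. $x\in E$, every cube $R\ni x$ has $\tau_R>0$. If $\mu(\{x\})=0$, the measures of the cubes containing $x$ tend to zero, so these cubes are eventually small. If $\mu(\{x\})>0$, then $\delta_P\to1$ as $P$ shrinks to $x$, and $P$ is eventually its own witness.

We also have
$$\mu(P)\gtrsim\tau_R\qquad\text{for all }P\in\mathcal P\text{ and all }R\supseteq P. \tag{3.3}$$
This is trivial for $R=P$. Otherwise $\widehat P\subseteq R$ is not small, and (2.1) applies.

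We now sum (3.2) over $F=E\cap P$, $P\in\mathcal P$.

*Step 3: the ancestor terms.* Let $\delta_R>0$. By (3.3), $R$ contains at most $C\delta_R^{-1/\gamma}$ members of $\mathcal P$. Hölder's inequality gives
$$\sum_{P\in\mathcal P,\,P\subset R}\Big(\frac{\mu(E\cap P)}{\mu(R)}\Big)^{1-\varepsilon}\lesssim\delta_R^{-\varepsilon/\gamma}\delta_R^{1-\varepsilon}=\delta_R^\beta .$$
So the ancestor terms contribute at most $C\sum_Ra_R\delta_R^\beta$.

*Step 4: the terms $a_P$.* Choose one witness for each $P\in\mathcal P$, and let $\mathcal P_R$ consist of the cubes whose chosen witness is $R$. By (3.3), they have measure comparable to $\tau_R$. In particular, $\mathcal P_R$ is finite.

The balls $P^*$, $P\in\mathcal P_R$, have bounded overlap. Indeed, those containing a given point lie in the triple of the one with the largest radius. That triple has measure $\lesssim\tau_R$, while the cubes $P$ are disjoint and have measure $\gtrsim\tau_R$.

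Since $P^*\subset R^*$, Hölder's inequality now gives
$$\sum_{P\in\mathcal P_R}a_P\lesssim\tau_R^\gamma\,\mu(R)^{1/p'}\Big(\sum_{P\in\mathcal P_R}\int_{P^*}g^p\Big)^{1/p}\lesssim\tau_R^\gamma\,\mu(R)\langle g\rangle_{p,R^*}=\delta_Ra_R .$$
Together with Step 3, this proves
$$\int_Ef\lesssim\sum_Ra_R\Big(\frac{\mu(E\cap R)}{\mu(R)}\Big)^\beta. \tag{3.4}$$
By monotone convergence, (3.4) holds for every measurable $E$.

*Step 5: general $h$.* Apply (3.4) to $E=\{h>\lambda\}$ and integrate in $\lambda$. Chebyshev's inequality and $r\beta>1$ give
$$\int fh\lesssim\sum_Ra_R\int_0^\infty\min\big\{1,(\langle h\rangle_{r,R}/\lambda)^{r\beta}\big\}\,d\lambda\lesssim\sum_Ra_R\langle h\rangle_{r,R}.$$

Finally, choose $R'\in\mathcal D$ with $R^*\subset R'$ and $\mu(R')\lesssim\mu(R)$. The cubes $R$ assigned to a fixed $R'$ lie in $R'$ and have measure comparable to $\mu(R')$. By (2.1) they have bounded overlap, so their number is bounded. Hence the last sum is at most $C\Lambda_{p,r}(g,h)$. ∎

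**Proof of the direct part of Theorem A.** If $p_0=1$, then $[w]^{q_0}=[w^{q_0}]_{A_1}$, and Proposition 3.1 applies directly.

Let $p_0>1$. Fix $1<p<\min(r,p_0)$ and put $1/q=1/p-\gamma$. Since $\Lambda_{p,r}\le\Lambda_{r,r}$, it suffices to prove (3.1) with some new $\phi$. This is classical extrapolation [HMS], and we include the argument.

Let $\omega=w^q\in A_1$. We may assume $\|gw\|_p=1$, since $g=0$ forces $f=0$. Put $1/m=1/p-1/p_0=1/q-1/q_0$ and $\kappa=m/p_0'>1$. Define $G_0$ by $G_0^\kappa\omega=(gw)^p$, and set
$$G=\sum_{k\ge0}\frac{M^kG_0}{(2\|M\|_{L^\kappa(\omega)})^k},\qquad W=\omega^{1/q_0}G^{-1/p_0'}.$$
Then $G\ge G_0$, $\|G\|_{L^\kappa(\omega)}\le2$ and $[G]_{A_1}\le2\|M\|_{L^\kappa(\omega)}$. So $[W]\le[\omega]_{A_1}^{1/q_0}[G]_{A_1}^{1/p_0'}$ is bounded in terms of $[\omega]_{A_1}$.

Since $w/W=(\omega G^\kappa)^{1/m}$, we have $\|w/W\|_m\le2$ and $gW\le(gw)^{p/p_0}$. Therefore
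$$\|fw\|_q\le\|w/W\|_m\|fW\|_{q_0}\le2\phi([W])\|gW\|_{p_0}\le2\phi([W]).\qquad∎$$

## 4. From ball tests to bounds for the form

Call a finite family $\mathcal S$ in one dyadic system *sparse* if, for each $F\in\mathcal S$, the members of $\mathcal S$ strictly inside $F$ cover at most half of $F$. The next lemma is a standard stopping-time argument.

**Lemma 4.1.** *For $s,t\ge1$,*
$$\Lambda_{s,t}(g,h)\lesssim\sup_{\mathcal S\text{ sparse}}\sum_{F\in\mathcal S}\mu(F)^{1+\gamma}\langle g\rangle_{s,F}\langle h\rangle_{t,F}.$$

*Proof.* It suffices to treat bounded $g,h$ and a finite family $\mathcal Q$ in one system. Put the maximal cubes of $\mathcal Q$ in $\mathcal S$. Given $F\in\mathcal S$, add the maximal $Q\in\mathcal Q$ inside $F$ for which $\langle g^s\rangle_Q>4\langle g^s\rangle_F$ or $\langle h^t\rangle_Q>4\langle h^t\rangle_F$. These cover at most half of $F$.

If $F$ is the smallest member of $\mathcal S$ containing $Q\in\mathcal Q$, both averages over $Q$ are at most four times those over $F$. By (2.1), $\sum_{Q\subseteq F}\mu(Q)^{1+\gamma}\le\mu(F)^{1+\gamma}\sum_{i\ge0}\theta^{i\gamma}$. The lemma follows. ∎

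For sparse $\mathcal S$ and $F\in\mathcal S$, let $E_{F,i}$ be the set of points of $F$ that lie in exactly $i$ members of $\mathcal S$ strictly inside $F$. Then $\mu(E_{F,i})\le2^{-i}\mu(F)$. For fixed $i$, the sets $E_{F,i}$ are pairwise disjoint. For $1\le t<r$, Hölder's inequality gives
$$\langle h\rangle_{t,F}\le\sum_{i\ge0}2^{-i(1/t-1/r)}\langle h1_{E_{F,i}}\rangle_{r,F}. \tag{4.1}$$

**Lemma 4.2.** *Let $X=L^{p(\cdot)}_v$ and $Y=L^{q(\cdot)}_u$, with $p_+\le q_-$. For $1\le t<r$,*
$$\Lambda_{t,t}(g,h)\le C\,\mathsf T_{r,r}\|g\|_X\|h\|_{Y'},$$
*where $C$ does not depend on $u,v$.*

*Proof.* Apply (4.1) to both functions, and then (2.4). Each sparse sum is at most
$$C\,\mathsf T_{r,r}\sum_{i,l\ge0}2^{-(i+l)(1/t-1/r)}\sum_{F\in\mathcal S}\|g1_{E_{F,i}}\|_X\|h1_{E_{F,l}}\|_{Y'} .$$
Since $1/p_++1/(q_-)'\ge1$, Hölder's inequality and (2.3) bound the inner sum by $C\|g\|_X\|h\|_{Y'}$. (This use of disjoint sums goes back to Berezhnoi [B].) Now apply Lemma 4.1. ∎

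**Proof of the converse in Theorem A.** Let $p_0>1$ and $[w]\le K$. For $X=L^{p_0}_w$ and $Y=L^{q_0}_w$,
$$\mathsf T_{r,r}=\sup_B\langle w^{-1}\rangle_{a,B}\langle w\rangle_{b,B},\qquad\frac1a=\frac1r-\frac1{p_0},\quad\frac1b=\frac1r-\frac1{q_0'} .$$
As $r\downarrow1$, we have $a\downarrow p_0'$ and $b\downarrow q_0$. Also $w^{q_0}\in A_{1+q_0/p_0'}$ and $w^{-p_0'}\in A_{1+p_0'/q_0}$, with characteristics controlled by $K$. By (W2), $\mathsf T_{r,r}\le C(K)$ for some $r=r(K)>1$. So Lemma 4.2 gives $t=t(K)>1$ with
$$\Lambda_{1,1}(g,h)\le\Lambda_{t,t}(g,h)\le C(K)\|gw\|_{p_0}\|h/w\|_{q_0'}. \tag{4.2}$$
By duality, (1.1) for all $r>1$ implies $H(p_0,q_0)$. ∎

## 5. Necessity

The next lemma exploits the fact that $\phi$ may grow arbitrarily fast.

**Lemma 5.1.** *Let $1\le p_0<q_0<\infty$, and let $(X,Y)$ be a target for $(p_0,q_0)$. Let $\mathcal T$ be a family of integral operators with nonnegative kernels. Suppose that the family of all pairs $(Tg,g)$, $T\in\mathcal T$, satisfies $H(p_0,q_0)$.*

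*Then there is $A\ge1$ such that any bounded $g,h$ in the unit balls of $X,Y'$ have bounded majorants $\tilde g,\tilde h$ with*
$$\sup_{T\in\mathcal T}\int\tilde h\,T\tilde g\le4A,\qquad M\tilde h\le2A\tilde h .$$
*If $p_0>1$, we also have $M\tilde g\le2A\tilde g$.*

*Proof.* Let $J=M$ if $p_0>1$, and let $J$ be the identity if $p_0=1$. If $[w]<\infty$, Hölder's inequality gives $w^{-q_0'}\in A_{q_0'}$ and $w^{p_0}\in A_{p_0}$. So there is a nondecreasing $\psi\ge1$ such that $\psi([w])$ bounds the norms of
$$M\text{ on }L^{q_0'}_{1/w},\qquad J\text{ on }L^{p_0}_w,\qquad T:L^{p_0}_w\to L^{q_0}_w\quad(T\in\mathcal T).$$
By duality it also bounds $L^*$ on $L^{q_0}_w$, for every linearization $L$ of $M$.

We claim that there is $A\ge1$ such that
$$\int M^kh\cdot T(J^kg)\le A^k \tag{5.1}$$
for all $k\ge1$, all $T\in\mathcal T$, and all $g,h$ as in the statement.

Suppose not. Then for each $j\ge1$ there are $k=k_j$, $T_j$, $g_j$, $h_j$ for which the integral exceeds $(2j^2)^k$. Choose linearizations $L_1,\dots,L_k$ with $L_i(M^{i-1}h_j)\ge\frac12M^ih_j$. Then $L_k\cdots L_1h_j\ge2^{-k}M^kh_j$. The function
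$$f_j=j^{-k}L_1^*\cdots L_k^*\,T_j(J^kg_j)$$
therefore satisfies $\|f_j\|_Y\ge\int f_jh_j>j^k\ge j$. On the other hand,
$$\|f_jw\|_{q_0}\le j^{-k}\psi([w])^{2k+1}\|g_jw\|_{p_0}\le\phi([w])\|g_jw\|_{p_0},\qquad\phi(x):=\sup_j\Big(\frac{\psi(x)^3}j\Big)^{k_j}.$$
The function $\phi$ is finite, because the terms with $j\ge\psi(x)^3$ are at most one. So the family $\{(f_j,g_j)\}$ satisfies $H(p_0,q_0)$. Since $\|g_j\|_X\le1$, this contradicts the target property and proves (5.1).

Put $\tilde g=\sum_{i\ge0}(2A)^{-i}J^ig$ and $\tilde h=\sum_{k\ge0}(2A)^{-k}M^kh$. The pointwise bounds follow from sublinearity of $M$. Since $h\le Mh$ and $g\le Jg$ a.e., (5.1) gives
$$\int\tilde h\,T\tilde g\le\sum_{i,k\ge0}(2A)^{-i-k}A^{i+k+1}=4A.\qquad∎$$

**Proof of Theorem B.** Sufficiency follows from Theorem A and $Y''=Y$.

For necessity, take $Tg=\sum_{Q\in\mathcal D}\mu(Q)^\gamma\langle g\rangle_Q1_Q$, so that $\int h\,Tg=\Lambda_{1,1}(g,h)$. By (4.2), Lemma 5.1 applies. As in Lerner and Ombrosi [LO], we apply the reverse Hölder inequality to the majorants. By (W2), there is $r>1$, independent of $g$ and $h$, such that
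$$\Lambda_{r,r}(g,h)\le\Lambda_{r,r}(\tilde g,\tilde h)\lesssim\Lambda_{1,1}(\tilde g,\tilde h)\le4A .$$
Monotone convergence removes the assumption that $g,h$ are bounded. ∎

**Proof of Theorem C(a).** If $\Lambda_{r,r}$ is bounded, we may decrease $r>1$ so that $\mathsf T_{r,r}$ is defined. Keeping a single term of the sum gives (2.4). Conversely, if $\mathsf T_{r,r}<\infty$, Lemma 4.2 bounds $\Lambda_{t,t}$ for $1<t<r$. Now apply Theorem B. ∎

## 6. The $A_1$ hypothesis: proof of Theorem C(b)

Here $p_0=1$, $q_0=\sigma$ and $u=v=\rho$.

*Necessity.* Let $T_Bg=\mu(B)^\gamma\langle g\rangle_B1_B$. Since $\gamma+1/\sigma=1$,
$$\|(T_Bg)w\|_\sigma=\langle w\rangle_{\sigma,B}\int_Bg\le[w]\,\|gw\|_1 .$$
Apply Lemma 5.1 to $\{T_B\}$, and then (W2). We obtain $r>1$ such that
$$\mu(B)^{1+\gamma}\langle g\rangle_B\langle h\rangle_{r,B}\lesssim\int\tilde h\,T_B\tilde g\le4A$$
for bounded $g,h$ in the unit balls. Hence $\mathsf T_{1,r}<\infty$, after decreasing $r$ if necessary.

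*Sufficiency.* Fix $1<t<r$. By Theorem A it suffices to bound $\Lambda_{1,t}$, and we may work in one dyadic system. Put $\lambda(Q)=\|\rho^{-1}1_Q\|_{p'(\cdot)}$. Taking the supremum in (2.4), first over $g$ and then over $h$, gives
$$\mu(Q)^\gamma\lambda(Q)\langle h\rangle_{r,Q}\lesssim\|h\|_{Y'},\qquad\lambda(Q)\|1_Q\|_Y\lesssim\mu(Q)^{1-\gamma}. \tag{6.1}$$
In particular, $\lambda(Q)$ and $\|1_Q\|_Y$ are finite.

Let $Q'$ be a child of $Q$. Since $1/p'(\cdot)+1/q(\cdot)=1-\gamma$, Hölder's inequality gives $\mu(Q')^{1-\gamma}\lesssim\lambda(Q')\|1_Q\|_Y$. With (6.1) and (2.1), this yields $\lambda(Q')\gtrsim\lambda(Q)$. Apply this bound to a sibling of $Q'$ and use (2.3). We obtain a fixed $\vartheta<1$ with
$$\lambda(Q')\le\vartheta\lambda(Q). \tag{6.2}$$

Let $\|g\|_X=1$ and put $b_Q=\lambda(Q)^{-1}\int_Qg$. For sparse $\mathcal S$, (4.1), (6.1) and (2.3) give
$$\sum_{F\in\mathcal S}\mu(F)^{1+\gamma}\langle g\rangle_F\langle h\rangle_{t,F}\lesssim\sum_{i\ge0}2^{-i(1/t-1/r)}\sum_{F\in\mathcal S}b_F\|h1_{E_{F,i}}\|_{Y'}\lesssim\|b\|_{\ell^{q_-}}\|h\|_{Y'}.$$
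By Lemma 4.1, it remains to show that $\|b\|_{\ell^{q_-}}\lesssim1$. We use the familiar decomposition of a tree into heavy paths.

Let $d\nu=(g\rho)^{p(\cdot)}d\mu$, so that $\nu(\Omega)\le1$. For each cube $Q$ with children, choose a child $Q_1$ of largest $\nu$-measure and put $Q^\circ=Q\setminus Q_1$. If $Q$ has no children, put $Q^\circ=Q$. Iterating the choice gives a finite or infinite chain $Q=Q_0\supset Q_1\supset\cdots$. By (2.1), the sets $Q_i^\circ$ cover $Q$ up to a null set. Hölder's inequality and (6.2) give
$$b_Q\lesssim\sum_i\frac{\lambda(Q_i)}{\lambda(Q)}\|g1_{Q_i^\circ}\|_X\le\sum_i\vartheta^i\,\nu(Q_i^\circ)^{1/p_+}.$$
For fixed $i$, the map $Q\mapsto Q_i$ is injective. So Minkowski's inequality yields
$$\|b\|_{\ell^{q_-}}^{q_-}\lesssim\sum_Q\nu(Q^\circ)^\alpha,\qquad\alpha=q_-/p_+>1 .$$

Suppose $Q$ has children and $\nu(Q)>0$, and put $x=\nu(Q^\circ)/\nu(Q)$. Every child has $\nu$-measure at most $(1-x)\nu(Q)$. Hence
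$$\nu(Q)^\alpha-\sum_{Q'\text{ child of }Q}\nu(Q')^\alpha\ge\big(1-(1-x)^{\alpha-1}\big)\nu(Q)^\alpha\ge\min(1,\alpha-1)\,\nu(Q^\circ)^\alpha .$$
The inequality between the outer terms is trivial for all other cubes. Telescoping gives $\sum_{Q\subseteq R}\nu(Q^\circ)^\alpha\lesssim\nu(R)^\alpha$ for each cube $R$. Summing over the maximal cubes of an arbitrary finite family gives $\sum_Q\nu(Q^\circ)^\alpha\lesssim1$. ∎

## 7. Arbitrary measure spaces: proof of Theorem D

A space $Z$ is *$a$-convex with constant one* if $\|(\sum g_j^a)^{1/a}\|_Z\le(\sum\|g_j\|_Z^a)^{1/a}$. Concavity is the reverse inequality. We use the following facts from [LT, §1.d].

- $Z$ is $a$-convex if and only if $Z'$ is $a'$-concave, with the same constant.
- A finite convexity or concavity constant can be made equal to one by renorming.
- If $Z$ is $a$-convex with constant one and $1\le t\le a$, then $\|F\|_{Z^t}=\|F^{1/t}\|_Z^t$ defines a Banach function space $Z^t$.

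**Proposition 7.1.** *Let $1<t<a<\infty$, and let $Z$ be $a$-convex with constant one. Suppose that $\|\mathcal M\|_{Z'\to Z'}\le N$, where $N>0$. Put*
$$V=Z^t,\qquad K=\Gamma(1-a'/t')^{1/a'}N.$$
*Then every weight $\omega_0\in V'$ has a majorant $\omega$ with*
$$\|\omega\|_{V'}\le2\|\omega_0\|_{V'},\qquad\|\mathcal M\|_{L^{t'}(\omega^{1-t'})}\le2K .$$

*Proof. Step 1: a vector-valued bound.* We show that for finite families $(h_j)$,
$$\Big\|\Big(\sum_j(\mathcal Mh_j)^{t'}\Big)^{1/t'}\Big\|_{Z'}\le K\Big\|\Big(\sum_jh_j^{t'}\Big)^{1/t'}\Big\|_{Z'}. \tag{7.1}$$
The argument is an analogue, for maxima, of the stable-variable method of Marcinkiewicz–Zygmund and Maurey.

Let $\xi_j$ be independent Fréchet variables, with $\mathbb P(\xi_j\le x)=\exp(-x^{-t'})$ for $x>0$. For numbers $c_j\ge0$, the variable $\max_j\xi_jc_j$ has the same law as $\|c\|_{\ell^{t'}}\xi_1$. Hence
$$\mathbb E\big(\max_j\xi_jc_j\big)^\alpha=\Gamma(1-\alpha/t')\,\|c\|_{\ell^{t'}}^\alpha\qquad(0<\alpha<t'). \tag{7.2}$$
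If $\Phi$ is a random nonnegative element of $Z'$ with finitely many values, then $a'$-concavity gives
$$\|\mathbb E\,\mathcal M\Phi\|_{Z'}\le N\big(\mathbb E\|\Phi\|_{Z'}^{a'}\big)^{1/a'}\le N\big\|(\mathbb E\,\Phi^{a'})^{1/a'}\big\|_{Z'}.$$
Take $\Phi=\max_j\xi_j^{(n)}h_j$, where the simple variables $\xi_j^{(n)}\ge0$ increase to $\xi_j$. Monotonicity of $\mathcal M$ gives $\mathcal M\Phi\ge\max_j\xi_j^{(n)}\mathcal Mh_j$. By the Fatou property,
$$\big\|\mathbb E\max_j\xi_j\mathcal Mh_j\big\|_{Z'}\le N\Big\|\big(\mathbb E(\max_j\xi_jh_j)^{a'}\big)^{1/a'}\Big\|_{Z'}.$$
Use (7.2) with $\alpha=1$ on the left and $\alpha=a'<t'$ on the right. Since $\Gamma(1-1/t')\ge1$, we obtain (7.1).

*Step 2: transposes.* For linearizations $L_j$,
$$\sum_j\int h_j\,L_j^*g_j\le\int\Big(\sum_jg_j^t\Big)^{1/t}\Big(\sum_j(\mathcal Mh_j)^{t'}\Big)^{1/t'}.$$
So (7.1) and duality give
$$\Big\|\sum_j(L_j^*g_j)^t\Big\|_V\le K^t\Big\|\sum_jg_j^t\Big\|_V. \tag{7.3}$$

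*Step 3: the weight.* We follow Rubio de Francia's passage from vector-valued to weighted inequalities [GR, Chapter VI]. Given $0\le\omega_n\in V'$, define on the positive cone of $V$
$$\Psi(F)=K^{-t}\sup\Big\{\sum_j\int(L_j^*g_j)^t\omega_n:\ \sum_jg_j^t\le F\Big\}.$$
The supremum runs over finite families of functions and linearizations. The functional $\Psi$ is nonnegative, positively homogeneous and superadditive. By (7.3), $\Psi(F)\le\|\omega_n\|_{V'}\|F\|_V$. The Hahn–Banach sandwich theorem gives a linear functional $\ell$ with $\|\ell\|\le\|\omega_n\|_{V'}$ and $\ell\ge\Psi$ on the positive cone.

The $\sigma$-order continuous component of the positive functional $\ell$ is
$$\ell_c(F)=\inf\big\{\lim_k\ell(F_k):0\le F_k\uparrow F\big\};$$
see [AB, §1.4]. It satisfies $0\le\ell_c\le\ell$. By the Radon–Nikodym theorem, $\ell_c(F)=\int F\omega_{n+1}$ with $\|\omega_{n+1}\|_{V'}\le\|\omega_n\|_{V'}$.

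If $g\in Z$ and $F_k\uparrow g^t$, then $\int(L^*F_k^{1/t})^t\omega_n\le K^t\ell(F_k)$. Let $k\to\infty$ and take the infimum over such sequences. This gives
$$\int(L^*g)^t\omega_n\le K^t\int g^t\omega_{n+1}$$
for every linearization $L$. By monotone convergence the inequality extends to all $g\ge0$.

Starting from $\omega_0$, put $\omega=\sum_{n\ge0}2^{-n}\omega_n$. Then every $L^*$ has norm at most $2K$ on $L^t(\omega)$. So every $L$ has norm at most $2K$ on $L^{t'}(\omega^{1-t'})$. For given $h$ and $m$, we have $\max_{i\le m}T_ih=Lh$ for some $L$. Letting $m\to\infty$ gives the same bound for $\mathcal M$. ∎

**Proof of Theorem D(a).** Take $Z=L^{q(\cdot)/\sigma}_{\rho^\sigma}$, $a=q_-/\sigma$ and $t=q_0/\sigma$. Then $Z'$ is the space in (KS), $t'=p_0'/\sigma$ and $V=L^{q(\cdot)/q_0}_{\rho^{q_0}}$. The assumption $1<p_0<p_-$ is equivalent to $1<t<a$.

Given a weight $\omega_0$ in the unit ball of $V'$, take $\omega$ from Proposition 7.1 and put $w=\omega^{1/q_0}$. Then $\{w\}\le2K$. Since $1/p_0-1/p(\cdot)=1/q_0-1/q(\cdot)$, Hölder's inequality gives
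$$\Big(\int f^{q_0}\omega_0\Big)^{1/q_0}\le\phi(2K)\|gw\|_{p_0}\lesssim\|g\rho\|_{p(\cdot)}\|\omega\rho^{-q_0}\|_{(q(\cdot)/q_0)'}^{1/q_0}\lesssim\|g\|_X .$$
The supremum of the left side over $\omega_0$ is $\|f\|_Y$.

For a basis, the averaging operator over $B$ has norm $(\langle w\rangle_{q_0,B}\langle w^{-1}\rangle_{p_0',B})^\sigma$ on $L^{p_0'/\sigma}_{w^{-\sigma}}$. Thus $[w]^\sigma\le\{w\}$, which gives the last assertion. ∎

**Proof of Theorem D(b).** Renorm $E$ to have concavity constant one. Apply Proposition 7.1 with $Z=E'$, $a=s'$ and $t'>s$. As above, $[\omega]_{A_t}\le(2K)^t$. So $\mathcal M$ is bounded on $L^t(\omega)$, and
$$\int(\mathcal Mg)^t\omega_0\le2\|\mathcal M\|_{L^t(\omega)}^t\|g\|_Z^t\|\omega_0\|_{V'}<\infty \tag{7.4}$$
for every $g\in Z$ and every weight $\omega_0\in V'$. Hence $(\mathcal Mg)^t\in V''=V$, that is, $\mathcal M$ maps $Z$ into itself.

If $\mathcal M$ were unbounded on $Z$, we could choose $g_n$ with $\|g_n\|_Z\le1$ and $\|\mathcal Mg_n\|_Z\ge4^n$. Then $g=\sum2^{-n}g_n$ would lie in $Z$ while $\mathcal Mg\notin Z$, a contradiction.

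On a doubling space, take $t'=s+\varepsilon$ with $\varepsilon=1/\log(eN)$. Since $\Gamma(x)\le1/x$ on $(0,1]$, (7.4) and (W1) give
$$\|M\|_{E'\to E'}\lesssim K^{t'}\le(t'/\varepsilon)^{1+\varepsilon/s}N^{s+\varepsilon}\lesssim N^s\log(eN).$$

For optimality we use Buckley's power weights. Let $E=L^s(\mathbb R,|x|^{\delta-1}dx)$ with $0<\delta<1$. The Fefferman–Stein inequality $\int(Mg)^s\omega\lesssim\int g^sM\omega$ gives $N\lesssim\delta^{-1/s}$. The function $g=x^{\delta-1}1_{(0,1)}$ belongs to $E'$ and satisfies $Mg\ge g/\delta$. So $\|M\|_{E'\to E'}\ge1/\delta$, and letting $\delta\to0$ rules out every power smaller than $s$. ∎

## 8. Comparison with (KS): proof of Theorem C(c)

Assume (S) and (KS), with $\gamma>0$. Choose $1<p_0<p_-$ and put $1/q_0=1/p_0-\gamma$. By Theorem D(a), $(X,Y)$ is a target for $(p_0,q_0)$. By Theorem B, some $\Lambda_{r,r}$ with $r>1$ is bounded. By Theorem A, this boundedness makes $(X,Y)$ a target for every pair with gap $\gamma$.

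It remains to show that the first implication is strict. Let $\Omega=\mathbb R$ and $\rho=1$. Choose $1<p_1<p_2<1/\gamma$ with $1/p_1-1/p_2<\gamma$. Let $0\le\zeta\le1$ be Lipschitz, supported in $[-1,2]$ and equal to one on $[0,1]$. Put
$$p(x)=p_1+(p_2-p_1)\sum_{k\ge2}\zeta(x-4^k),\qquad\frac1{q(x)}=\frac1{p(x)}-\gamma .$$
Then (S) holds and $p_+<q_-$.

*Condition (KS) fails.* Let
$$U_n=\bigcup_{k=2}^{n+1}(4^k+[0,1]),\qquad U_n'=\bigcup_{k=2}^{n+1}(4^k+[2,3]).$$
The exponent $p'(\cdot)/\sigma$ equals $p_2'/\sigma$ on $U_n$ and $p_1'/\sigma$ on $U_n'$. So $1_{U_n'}$ has norm $n^{\sigma/p_1'}$. Since $M1_{U_n'}\ge\frac13$ on $U_n$, the norm of $M1_{U_n'}$ is at least $\frac13n^{\sigma/p_2'}$. As $p_2'<p_1'$, the ratio is unbounded.

*The ball test holds.* For $r>1$ close to one, put $1/a(\cdot)=1/r-1/p(\cdot)$ and $1/b(\cdot)=1/r-1/q'(\cdot)$. Then
$$\mathsf T_{r,r}=\sup_B|B|^{1+\gamma-2/r}\|1_B\|_{a(\cdot)}\|1_B\|_{b(\cdot)},\qquad\frac1{a(x)}+\frac1{b(x)}=\frac2r-1-\gamma .$$
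If $|B|\le1$ and $x\in B$, the Lipschitz condition gives $\|1_B\|_{a(\cdot)}\lesssim|B|^{1/a(x)}$. If $|B|>1$, the part of $B$ where $p\ne p_1$ has measure $O(1+\log|B|)$. Hence
$$\|1_B\|_{a(\cdot)}\lesssim|B|^{1/a(0)}+1+\log|B|\lesssim|B|^{1/a(0)}.$$
The same bounds hold for $b(\cdot)$. So $\mathsf T_{r,r}<\infty$, and by Lemma 4.2, $\Lambda_{t,t}$ is bounded for $1<t<r$. ∎

**Remark 8.1.** The restriction $p_+\le q_-$ in Theorem C(a) cannot be dropped. For $\gamma<\frac12$, choose instead $1/p_1-1/p_2>\gamma$ in the example. The ball test still holds. However, $\Lambda_{1,1}(1_{U_n},1_{U_n'})\gtrsim n$, while $\|1_{U_n}\|_X\|1_{U_n'}\|_{Y'}\approx n^{1+1/p_+-1/q_-}=o(n)$.

**Remark 8.2.** For $\gamma=0$, condition (KS) cannot be weakened. The pairs $(L^*g,g)$, with $L$ a linearization of $M$, satisfy $H(1,1)$. So if $(X,X)$ is a target for $(1,1)$, duality shows that $M$ is bounded on $X'$.
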